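\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cost}{cost}
\newcommand{\CF}{C_{\mathrm{FB}}}
\newcommand{\CFn}[1]{C_{\mathrm{FB},#1}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\Da}{\mathcal{D}_\alpha}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\ol}{\overline}

\begin{document}

\title{The Rate of Convergence to the Feedback Capacity of Stationary Gaussian Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim proved that the $n$-block feedback capacity $\CFn{n}$ of a stationary Gaussian channel tends to the value $\CF$ of a stationary variational problem. We give this theorem a sharp error term. If $\rho_i$ is the partial correlation between the $i$th noise sample of a block and the noise preceding the block, then
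\[
0\le n(\CF-\CFn{n})\le\frac12\sum_{i=1}^n\log\frac1{1-\rho_i}
\]
for every noise spectrum, power, and block length. The summand cannot be reduced at any value of $\rho_i$. The known bound without feedback has $\rho_i^2$ in place of $\rho_i$. We also prove an analogue of the strong Szeg\H{o} theorem: $n(\CF-\CFn{n})$ converges when the spectrum is positive and its Hankel matrix is of trace class. No larger Schatten class suffices. For rational spectra with zeros, the same quantity grows as $\kappa\log n$, and we determine $\kappa$.
\end{abstract}

\section{Introduction}

A message is to be sent over the channel $Y_i=X_i+Z_i$, $i=1,\ldots,n$, where $\{Z_i\}$ is a zero-mean stationary Gaussian process independent of the message. The input $X_i$ may depend on the message and on $Y_1,\ldots,Y_{i-1}$, subject to $\sum_i EX_i^2\le nP$. Cover and Pombra~\cite{CP} showed that the largest mutual information per symbol between message and output is
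\begin{equation}\label{eq:cp}
\CFn{n}=\max_{K_V,B}\frac1{2n}\log\frac{\det\bigl(K_V+(I+B)K_Z(I+B)'\bigr)}{\det K_Z}.
\end{equation}
Here $K_Z$ is the covariance of $Z_1^n$, $K_V\succeq0$, $B$ is strictly lower triangular, and $\tr(K_V+BK_ZB')\le nP$. The feedback capacity is $\CF=\lim_n\CFn{n}$. For noise with spectral density $S$, the main theorem of Kim~\cite[Theorem 4.1]{Kim} identifies the limit as
\begin{equation}\label{eq:kim}
\CF=\sup_{S_V,B}\ \frac12\int\log\frac{S_V+|1+B|^2S}{S},
\end{equation}
where $S_V\ge0$, $B$ is a strictly causal polynomial, and $\int(S_V+|B|^2S)\le P$. Integrals are over the unit circle with respect to $d\theta/2\pi$, and logarithms are natural.

That theorem does not say how far \eqref{eq:cp} is from \eqref{eq:kim}. In terms of the information lost in a block of length $n$,
\[
\Delta_n:=n(\CF-\CFn{n}),
\]
it says that $0\le\Delta_n=o(n)$. More is known without feedback. Put
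\[
\sigma^2=\var(Z_1\mid Z_{-\infty}^{0}),\qquad
\sigma_i^2=\var(Z_i\mid Z_1^{i-1}),\qquad
\rho_i=\sqrt{1-\sigma^2/\sigma_i^2}.
\]
We assume throughout that $\sigma>0$, so that $\rho_i\downarrow0$. In this notation, the inequality in \cite[Section III]{Kim} between the nonfeedback capacity $C$ and its $n$-block version $C_n$ reads
\begin{equation}\label{eq:nofb}
0\le n(C-C_n)\le\frac12\sum_{i=1}^n\log\frac1{1-\rho_i^2}.
\end{equation}
Together with the half-bit bound of \cite{CP}, this gives $\Delta_n\le\frac12\sum_i\log\bigl(2/(1-\rho_i^2)\bigr)$, which is not even $o(n)$.

Our main result, Theorem~\ref{thm:main}, is the feedback counterpart of \eqref{eq:nofb}:
\begin{equation}\label{eq:main}
0\le\Delta_n\le\frac12\sum_{i=1}^n\log\frac1{1-\rho_i}.
\end{equation}
It requires no regularity of the spectrum, is uniform in $P$, and is sharp for every $n$ and every common value of the $\rho_i$.

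We then study $\Delta_n$ for a fixed channel. For every nonconstant spectral density, $\liminf\Delta_n>0$ (Corollary~\ref{cor:lower}). If $S$ is bounded away from zero and the Hankel matrix of the noise covariances is of trace class, then
\[
\CFn{n}=\CF-\frac{\Delta}{n}+o\Bigl(\frac1n\Bigr)
\]
for a constant $\Delta$ (Theorem~\ref{thm:szego}). The hypothesis of the classical strong Szeg\H{o} theorem, $\sum\rho_i^2<\infty$, is not enough. It gives $C-C_n=O(1/n)$, but the best rate it guarantees with feedback is $o(n^{-1/2})$ (Corollary~\ref{cor:rates} and Theorem~\ref{thm:rough}). Finally, if $S$ is rational with zeros $\zeta_j$ of orders $2k_j$ on the unit circle, then
\[
\Delta_n\sim \CF'(P)\sum_jk_j^2S_Y(\zeta_j)\,\log n,
\]
where $S_Y$ is the optimal output spectrum (Theorem~\ref{thm:log}).

Work since \cite{Kim} has concentrated on the limiting problem \eqref{eq:kim}. Liu and Han~\cite{LH} studied uniqueness of the optimal filter. For rational spectra, Li and Elia~\cite{LE} gave convergent upper and lower bounds on $\CF$, while Gattami~\cite{Gat} and Sabag, Kostina, and Hassibi~\cite{SKH} expressed it as a finite convex program. Derpich and {\O}stergaard~\cite{DO} found a gap in the argument of \cite{Kim} for discarding $S_V$. The gap affects neither \eqref{eq:kim} nor anything used here. Fay and Sabag~\cite{FS} closed it for rational spectra, Su, Xu, and Han~\cite{SXH} showed that setting $S_V=0$ never changes the supremum, and Su and Han~\cite{SH} proved that a Schalkwijk--Kailath scheme of order at most $k$ is optimal for invertible ARMA noise of order $k$. We know of no earlier general rate of convergence for $\CFn{n}$. The models for our asymptotic results are the theorems of Szeg\H{o} and Ibragimov~\cite[Chapter 6]{Simon} and the Fisher--Hartwig asymptotics~\cite{Widom} for Toeplitz determinants.

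Section~\ref{sec:prelim} collects known facts. Section~\ref{sec:main} proves \eqref{eq:main} and its sharpness. Section~\ref{sec:transpose} rewrites \eqref{eq:cp} in a form that yields lower bounds on $\Delta_n$, and Sections~\ref{sec:smooth} and~\ref{sec:arma} use this form to obtain the asymptotics.

\section{Mathematical Preliminaries}\label{sec:prelim}

\subsection{Notation and Standard Facts}

Functions on the circle have real Fourier coefficients $\hat f(k)$, and $\|f\|$ is the $L^2$ norm. The Hardy spaces are denoted by $\Hd^p$. We write $\Pi f=\sum_{k\ge1}\hat f(k)z^k$ and call $f$ \emph{anticausal} if $\Pi f=0$. The $n\times n$ Toeplitz matrix $(\hat f(j-k))$ is $T_n(f)$.

The sequence $n\CFn{n}$ is superadditive, so $\CFn{n}\le\CF$, and $\CFn{n}(P)$ is concave in $P$ \cite[Section IV]{Kim}. Since $\CFn{n}(0)=0$, it follows that for $b\ge0$
\begin{equation}\label{eq:extra}
n\CFn{n}(P+b/n)\le n\CFn{n}(P)+b\,\CF(P)/P.
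\end{equation}

The strong Szeg\H{o} theorem \cite[Chapter 6]{Simon} states that if $f\ge0$ and $f,\log f\in L^1$, then
\begin{equation}\label{eq:sst}
\log\det T_n(f)-n\int\log f\ \longrightarrow\ \sum_{k\ge1}k\,\bigl|\widehat{\log f}(k)\bigr|^2\in[0,\infty].
\end{equation}
For $f=S$ the left side is $-\sum_{i\le n}\log(1-\rho_i^2)$.

\subsection{The Optimal Stationary Scheme}

Except in the inequality \eqref{eq:main}, which allows a singular part, we assume that the noise has a spectral density $S$. Write $S=|H|^2$ with $H\in\Hd^2$ outer and $H(0)=\sigma$. As in \cite{LH,SXH}, we absorb $H$ into the filter. With $G=(1+B)H$, \eqref{eq:kim} becomes
\begin{equation}\label{eq:stat}
\CF=\sup\Bigl\{\frac12\int\log\frac{S_Y}{S}:\ G\in\Hd^2,\ G(0)=\sigma,\ S_Y\ge|G|^2,\ \int(S_Y-2G\ol H+S)\le P\Bigr\}.
\end{equation}
Allowing all such $G$ does not raise the supremum. Indeed, polynomial multiples of $H$ are dense in $\Hd^2$, adding $\epsilon$ to $S_V$ makes the rate continuous in $G$, and $\CF$ is continuous in $P$.

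The next lemma restates the optimality conditions of \cite{Kim}. We include a proof because $S$ may vanish.

\begin{lemma}\label{lem:stat}
For each $P>0$, $\CF$ is differentiable at $P$ and \eqref{eq:stat} has a maximizer, which uses power exactly $P$. With $\lambda=1/(2\CF'(P))$ and $w=1-\lambda/S_Y$, it satisfies
\begin{equation}\label{eq:kkt}
S_Y=\max\{|G|^2,\lambda\},\qquad wG-H\ \text{is anticausal}.
\end{equation}
Conversely, if $G\in\Hd^2$, $G(0)=\sigma$, and \eqref{eq:kkt} holds for some $\lambda>0$, then $(S_Y,G)$ is optimal for the power it uses.

Let $H_Y$ be the outer factor of $S_Y$ and $\Theta=G/H_Y$. Then $\Theta\in\Hd^\infty$, $|\Theta|\le1$, $\Theta(0)=e^{-\CF}$, and
\begin{equation}\label{eq:HY}
H_Y-\ol\Theta H\ \text{is anticausal}.
\end{equation}
\end{lemma}

\begin{proof}
In the variables $(\sqrt{S_Y},G)\in L^2\times\Hd^2$ the feasible set is convex, closed, and bounded. The objective is concave and, by Fatou's lemma, upper semicontinuous. Hence a maximizer exists. The function $\CF$ is concave, nondecreasing, and unbounded, so the power constraint is active and every supergradient $1/(2\lambda)$ at $P$ is positive.

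For any such $\lambda$, the maximizer also maximizes the Lagrangian $\int(\lambda\log S_Y-S_Y+2G\ol H)$. Pointwise maximization over $S_Y\ge|G|^2$ gives the first part of \eqref{eq:kkt}. What remains is a concave functional of $G$ with gradient $2(H-wG)$. Thus \eqref{eq:kkt} is necessary and sufficient for maximizing the Lagrangian, which also proves the converse.

We have $1/H_Y\in\Hd^\infty$, $H_Y(0)=\sigma e^{\CF}$, and $|\Theta|\le1$, with $|\Theta|=1$ wherever $w>0$. Therefore $wG\ol\Theta=wH_Y=H_Y-\lambda/\ol{H_Y}$, and multiplying $wG-H$ by $\ol\Theta$ gives \eqref{eq:HY}.

If \eqref{eq:kkt} held for two values of $\lambda$, then $G/S_Y=\Theta/\ol{H_Y}$ would be anticausal, and so would $\Theta$. Then $\Theta\equiv e^{-\CF}<1$, so $w=0$ and $S_Y\equiv\lambda$ for both values, which is impossible. So the supergradient is unique.
\end{proof}

We keep this notation and also write
\[
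F=H_Y/H,\qquad A^\star=G/H=F\Theta.
\]
Thus $A^\star-1$ is the optimal stationary feedback filter, and $F(0)=e^{\CF}$.

\section{A Sharp Bound for Every Block Length}\label{sec:main}

\begin{theorem}\label{thm:main}
For every stationary Gaussian noise with $\sigma>0$, every $P>0$, and every $n\ge1$,
\[
\CFn{n}\le\CF\le\CFn{n}+\frac1{2n}\sum_{i=1}^n\log\frac1{1-\rho_i}.
\]
For each $n$ and each $\rho\in(0,1)$, the supremum of $\CF-\CFn{n}$ over all powers and all noises with $\rho_1=\cdots=\rho_n=\rho$ equals $\frac12\log\frac1{1-\rho}$. If $\rho\le1/2$, it is attained by a rational spectrum.
\end{theorem}

The idea is to cut a long block into pieces of length $n$. Within one piece the input is not feasible for \eqref{eq:cp}, because it uses noise from earlier pieces. We show that a modification of the dual solution of \eqref{eq:cp} still bounds its output entropy.

Let $K_Z=\sH\sH'$ be the Cholesky factorization, so that $\sH_{ii}=\sigma_i$, and put $\sG=(I+B)\sH$. Then \eqref{eq:cp} is the problem of maximizing $\log\det K$ subject to
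\[
K\succeq\sG\sG',\qquad \tr(K-2\sG\sH'+\sH\sH')\le nP,\qquad \sG-\sH\ \text{strictly lower triangular}.
\]
This is the convex formulation of Boyd and Ordentlich; see \cite[Section IV]{Kim}. It is strictly feasible. Hence an optimal $(K,\sG)$ has multipliers $\nu\ge0$ and $W\succeq0$ such that $K^{-1}=\nu I-W$, $W(K-\sG\sG')=0$, and $\nu\sH-W\sG$ is upper triangular. In particular $\nu>0$ and the power constraint is active. Multiplying input and noise by $\sqrt\nu$ changes neither the capacities nor the $\rho_i$, so we may take $\nu=1$. With $K_V=K-\sG\sG'$ we then have
\begin{equation}\label{eq:kktn}
\Omega:=K^{-1}=I-W,\qquad WK_V=0,\qquad M:=\sH-W\sG\ \text{is upper triangular}.
\end{equation}
The matrices $\sG-\sH$ and $M$ have disjoint supports and sum to $\Omega\sG$. Also $\Omega K_V=K_V$. Therefore
\begin{equation}\label{eq:budget}
nP+\tr MM'=\tr K_V+\tr(\Omega^2\sG\sG')=\tr(\Omega^2K)=n-\tr W.
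\end{equation}

\begin{lemma}\label{lem:key}
Let $X,U,\tilde U$ be square-integrable random $n$-vectors such that
\[
EUU'=E\tilde U\tilde U'=I,\qquad EU_i\tilde U_i=\sqrt{1-\rho_i^2},\qquad EX_iU_j=0\quad(j\ge i).
\]
Then, under the normalization \eqref{eq:kktn}, $Y=X+\sH\tilde U$ satisfies
\[
\log\det EYY'\le\log\det K+E|X|^2-nP+\sum_{i=1}^n\log(1+\rho_i).
\]
\end{lemma}

\begin{proof}
Let $m_i$ be the $i$th column of $M$, and put
\[
\tau_i=\sqrt{\frac{1-\rho_i}{1+\rho_i}},\qquad \eta_i=\tilde U_i-\tau_iU_i,\qquad \xi=X+\sum_i\tau_iU_im_i .
\]
Since $\sH=W\sG+M$,
\[
Y=y+\sum_i\eta_im_i,\qquad\text{where } y=\xi+W\sG\tilde U.
\]
The vector $m_i$ is supported on the first $i$ coordinates, so $m_i'X$ is orthogonal to $U_i$. Hence
\begin{equation}\label{eq:moments}
E|\xi|^2=E|X|^2+\sum_i\tau_i^2|m_i|^2,\qquad E\eta_i^2=\frac{2\rho_i^2}{1+\rho_i}=\rho_i(1-\tau_i^2).
\end{equation}

Let $\mathcal I$ be the set of $i$ with $\rho_i|m_i|>0$. For the other indices, $\eta_im_i=0$ and $(1-\tau_i^2)|m_i|^2=0$. Define
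\[
\hat K=K+\sum_{i\in\mathcal I}\rho_i\,\frac{m_im_i'}{|m_i|^2}.
\]
Because $K\succeq I$, adding the $i$th rank-one term multiplies the determinant by at most $1+\rho_i$. Thus
\begin{equation}\label{eq:det}
\log\det\hat K\le\log\det K+\sum_i\log(1+\rho_i).
\end{equation}

For any matrix $N$ of full row rank, $(Nv)'(NN')^{-1}Nv\le|v|^2$. Let $N$ consist of $K^{1/2}$ followed by the columns $\sqrt{\rho_i}\,m_i/|m_i|$, $i\in\mathcal I$. This gives
\[
Y'\hat K^{-1}Y\le y'\Omega y+\sum_{i\in\mathcal I}|m_i|^2\eta_i^2/\rho_i .
\]
Next, since $\Omega=I-W$, for every vector $g$ we have
\[
(\xi+Wg)'\Omega(\xi+Wg)=|\xi|^2+g'W\Omega g-(\xi-\Omega g)'W(\xi-\Omega g).
\]
Take $g=\sG\tilde U$. By \eqref{eq:kktn}, $Eg'W\Omega g=\tr(\Omega WK)=\tr W$, so $Ey'\Omega y\le E|\xi|^2+\tr W$. With \eqref{eq:moments} and \eqref{eq:budget} we obtain
\[
EY'\hat K^{-1}Y\le E|X|^2+\sum_i|m_i|^2+\tr W=E|X|^2-nP+n.
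\]
The lemma follows from \eqref{eq:det} and the inequality $\log\det EYY'\le\log\det\hat K+EY'\hat K^{-1}Y-n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is superadditivity. For the upper bound, take an optimal input $X=V+BZ$ of length $mn$, with $V$ independent of the two-sided noise process. The innovations $U_j=(Z_j-E(Z_j\mid Z_{-\infty}^{j-1}))/\sigma$ are orthonormal, and $EX_iU_j=0$ for $j\ge i$.

On each of the $m$ consecutive pieces of length $n$, write the noise as $\sH\tilde U$. Numbering coordinates within the piece, we have $\tilde U_i=(Z_i-E(Z_i\mid Z_1^{i-1}))/\sigma_i$, so $EU_i\tilde U_i=\sigma/\sigma_i$. Lemma~\ref{lem:key} therefore applies to every piece. The terms $E|X|^2-nP$ have nonpositive sum, so by Fischer's inequality the log-determinant of the whole output covariance is at most $m\log\det K+m\sum_i\log(1+\rho_i)$. That of the whole noise covariance is at least
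\[
mn\log\sigma^2=m\log\det(\sH\sH')+m\sum_{i=1}^n\log(1-\rho_i^2).
\]
Subtracting gives $2n\CFn{mn}\le2n\CFn{n}-\sum_i\log(1-\rho_i)$. Now let $m\to\infty$.

For sharpness, fix $\rho$ and put $\sigma=\sqrt{1-\rho^2}$ and $x=\sqrt{(1-\rho)/2}$. Given an inner function $\Theta$ with $\Theta(0)=x$, define
\[
G=\frac{\sigma}{x}\,\Theta,\qquad H=\frac{\sigma+\rho G}{1+\rho}.
\]
Then $G(0)=H(0)=\sigma$ and $\|G-\sigma\|^2=2(1+\rho)-\sigma^2=(1+\rho)^2$. It follows that $\|H\|=\|G-H\|=1$.

Suppose that $H$ is outer, and take $P=1$ and the noise spectrum $|H(z^n)|^2$. Any $n$ consecutive noise samples are white with unit variance. Hence $\rho_1=\cdots=\rho_n=\rho$ and $\CFn{n}=\frac12\log2$. The function $G(z^n)$, with $S_V=0$, is feasible in \eqref{eq:stat}, so $\CF\ge-\log x=\frac12\log\frac2{1-\rho}$. This is equality in the theorem. If $\rho\le1/2$, then $\rho\le x$, and the choice $\Theta=(x+z)/(1+xz)$ makes $H$ rational and outer.

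If $\rho>1/2$, put $a=x/\rho<1$ and take
\[
\Theta=\frac{\Psi-a}{1-a\Psi},\qquad \Psi(z)=\exp\Bigl(-s\frac{1+z}{1-z}\Bigr),\qquad e^{-s}=\frac{x+a}{1+ax}.
\]
This $\Theta$ is inner, has $\Theta(0)=x$, and omits the value $-a$. So $H$ has no zeros in the open disc. For $r<1$, choose a real $t_r$ with $t_r^2\le\|H(r\,\cdot)\|^{-2}-1$ such that $H_r(z)=(1+t_rz)H(rz)$ has norm one. This is possible by taking the sign of $t_r$ that makes the cross term nonnegative. For $r$ near $1$, $H_r$ is outer with $H_r(0)=\sigma$, and $H_r\to H$ boundedly almost everywhere as $r\to1$.

The spectrum $|H_r(z^n)|^2$ again has $\rho_1=\cdots=\rho_n=\rho$ and $\CFn{n}=\frac12\log2$. In \eqref{eq:stat}, use $S_V=\epsilon$ and the function $H_r+\sqrt{1-\epsilon}\,(G-H)$, evaluated at $z^n$. The power is $1$, and the rate tends to $-\log x$ as $r\to1$ and then $\epsilon\to0$.
\end{proof}

\begin{coro}\label{cor:rates}
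Uniformly in $P$, the difference $\CF-\CFn{n}$ is
\begin{enumerate}
\item $O(1/n)$ if $\sum\rho_i<\infty$, in particular for every positive rational spectrum;
\item $o(n^{-1/2})$ if $\sum\rho_i^2<\infty$;
\item $O(n^{-\alpha})$ if $S$ is positive and H\"older continuous of order $\alpha\in(0,1)$.
\end{enumerate}
\end{coro}

\begin{proof}
The theorem gives $2\Delta_n\le(1-\rho_1)^{-1}\sum_{i\le n}\rho_i$, and this sum is $o(\sqrt n)$ for a square-summable sequence. Moreover, $\sigma_i^2-\sigma^2$ is the minimum of $\|Hp-\sigma\|^2$ over polynomials with $p(0)=1$ and $\deg p<i$. In the rational case $1/H$ is analytic on the closed disc, so $\rho_i$ decays exponentially. In the H\"older case $1/H$ is H\"older of order $\alpha$ by Privalov's theorem, and its Fej\'er means give $\rho_i=O(i^{-\alpha})$.
\end{proof}

\section{The Transposed Channel}\label{sec:transpose}

For finer results we move the coloring from the noise to the input cost. The device is matrix transposition, as in the duality between multiple access and broadcast channels with linear feedback~\cite{BSW}.

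Call $(K,A)$ a \emph{scheme} of length $n$ if $A$ is an $n\times n$ lower triangular matrix with unit diagonal and $K\succeq AA'$. Put
\[
\cost(K,A)=\tr\bigl(T_n(S)(K-A-A'+I)\bigr).
\]
Equivalently, a scheme is a jointly Gaussian pair $(X,U)$ in which $U$ is white with unit variance and $EX_sU_t=0$ for $t\ge s$. Here $K$ is the covariance of the output $X+U$, $A=I+EXU'$, and the cost is $EX'T_n(S)X$.

\begin{lemma}\label{lem:transpose}
$2n\CFn{n}$ is the maximum of $\log\det K$ over schemes of cost at most $nP$.
\end{lemma}

\begin{proof}
Fix $B$ in \eqref{eq:cp}, and let $T_n(S)=\sH\sH'$ and $\sG=(I+B)\sH$. The maximum of $\det(K_V+\sG\sG')$ for a given $\tr K_V$ depends only on the eigenvalues of $\sG\sG'$, so we may replace $\sG\sG'$ by $\sG'\sG$. Write $K_V=\sH'Q\sH$. The ratio of determinants in \eqref{eq:cp} becomes $\det(Q+(I+B)'(I+B))$, and the energy becomes $\tr(T_n(S)(Q+B'B))$. Reversing the order of the coordinates preserves $T_n(S)$ and turns $(I+B)'$ into a lower triangular matrix $A$.
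\end{proof}

For a scheme with Cholesky factorization $K=LL'$, we encode the columns of $L$ and $A$ as polynomials of degree at most $n-i$:
\[
\ell_i(z)=\sum_{k\ge0}L_{i+k,i}z^k,\qquad a_i(z)=\sum_{k\ge0}A_{i+k,i}z^k.
\]

\begin{prop}\label{prop:gap}
Every optimal scheme satisfies
\begin{equation}\label{eq:gap}
2\Delta_n\ge\sum_{i=1}^n\Bigl(\|\ell_i/F-1\|^2+\frac1\lambda\int wS\,|a_i-A^\star|^2\Bigr).
\end{equation}
Moreover, $2\Delta_n\ge\log\det T_n(S/S_Y)-n\int\log(S/S_Y)$.
\end{prop}

\begin{proof}
Split $S=\lambda|F|^{-2}+wS$. Using $K=LL'$ on the first part and $K\succeq AA'$ on the second,
\[
nP\ge\cost(K,A)\ge\sum_i\Bigl(\lambda\|\ell_i/F\|^2+\int\bigl(w|Ha_i|^2-2Ha_i\ol H+S\bigr)\Bigr).
\]
Since $S_Y=\lambda+w|G|^2$, we also have $P=\lambda+\int(w|G|^2-2G\ol H+S)$. The function $Ha_i-G\in\Hd^2$ vanishes at the origin, so \eqref{eq:kkt} gives $\int(Ha_i-G)\ol H=\int(Ha_i-G)w\ol G$. Subtracting $nP$ and completing the square yields
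\begin{equation}\label{eq:square}
\sum_i\Bigl(\|\ell_i/F\|^2-1+\frac1\lambda\int w|Ha_i-G|^2\Bigr)\le0.
\end{equation}
The value of $\ell_i/F\in\Hd^2$ at the origin is $d_i=L_{ii}e^{-\CF}$, and $\Delta_n=-\sum_i\log d_i\ge\sum_i(1-d_i)$. Since $\|\ell_i/F-1\|^2=\|\ell_i/F\|^2-1+2(1-d_i)$, \eqref{eq:gap} follows.

From \eqref{eq:square} we also get $\tr(T_n(S/S_Y)K)\le n$. Hence $\log\det K\le-\log\det T_n(S/S_Y)$, which is the second claim.
\end{proof}

The $a_i$ are the rows of $I+B$ in \eqref{eq:cp}, read leftward from the diagonal. Thus \eqref{eq:gap} and Theorem~\ref{thm:main} also bound the mean squared distance, with weight $wS$, between the rows of any optimal feedback matrix and the stationary filter.

\begin{coro}\label{cor:lower}
If $S$ is not constant, then for every $P>0$
\[
\liminf_{n\to\infty}\Delta_n\ge\frac12\sum_{k\ge1}k\,\bigl|\widehat{\log(S_Y/S)}(k)\bigr|^2>0 .
\]
\end{coro}

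\begin{proof}
The first inequality follows from \eqref{eq:sst}. If the sum vanishes, then $H_Y=e^{\CF}H$, and by \eqref{eq:HY} the function $(e^{\CF}-\ol\Theta)H$ is anticausal. Since $e^{\CF}>1$, the first factor has a bounded anticausal inverse. So $H$ is anticausal and therefore constant.
\end{proof}

\section{Smooth and Rough Noise Spectra}\label{sec:smooth}

Let $R(k)=\hat S(k)$ be the noise covariances, and let $\Gamma=(R(j+k-1))_{j,k\ge1}$ be their Hankel matrix. By Peller's theorem \cite[Chapter 6]{Peller}, $\Gamma$ belongs to the Schatten class $\mathfrak S_p$ if and only if $S$ belongs to the Besov space $B^{1/p}_{p,p}$. In particular $\Gamma$ is of trace class when $S$ has a H\"older continuous derivative. We write $\|\cdot\|_1$ for the trace norm.

\begin{theorem}\label{thm:szego}
Suppose that $S$ is bounded away from zero and $\Gamma$ is of trace class. Then for every $P>0$ the sequence $n(\CF-\CFn{n})$ converges to a finite limit, which is zero only for white noise.
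\end{theorem}

We will join schemes by a quadratic partition of unity, as in the IMS localization formula for Schr\"odinger operators~\cite[Chapter 3]{CFKS}. For $\chi:\mathbb Z\to[0,1]$, let $D_\chi$ be the matrix with entries $\frac12R(s-t)(\chi_s-\chi_t)^2$.

\begin{lemma}\label{lem:ims}
Let $\Gamma$ be of trace class. If $\chi$ has total variation at most $2$, then $\|D_\chi\|_1\le4\|\Gamma\|_1$. Uniformly over such $\chi$, $\|D_\chi\|_1\to0$ as $\epsilon:=\sup_s|\chi_{s+1}-\chi_s|\to0$.
\end{lemma}

\begin{proof}
With $\mathbf S=(R(s-t))_{s,t\in\mathbb Z}$ we have $D_\chi=\frac12[\chi,[\chi,\mathbf S]]$. The commutator of $\mathbf S$ with the indicator of a half-line has trace norm $2\|\Gamma\|_1$. Up to a constant, $\chi$ is a combination of such indicators with total weight at most $2$. This proves the first claim.

For $S=z^k+z^{-k}$ we have $\|D_\chi\|_1\le\sum_s(\chi_{s+k}-\chi_s)^2\le2k^2\epsilon$. So the second claim holds for trigonometric polynomials. The Hankel matrices of the Fej\'er means of $S$ converge to $\Gamma$ in trace norm, because they are the Fej\'er averages of the trace-norm continuous family $(e^{i(j+k-1)\theta}\Gamma_{jk})$. Applying the first claim to the remainder completes the proof.
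\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:szego}]
\emph{Step 1: $F$ is bounded.} The diagonal and the first superdiagonal of a trace class matrix are absolutely summable. So $\sum|R(k)|<\infty$, and $H$ and $1/H$ are bounded. The matrix $\Gamma$ represents $f\mapsto\Pi(Sf)$ on anticausal functions. For an anticausal trigonometric polynomial $f$, \eqref{eq:HY} gives
\[
\Pi(H_Yf)=\Pi\bigl(S\cdot\ol\Theta f/\ol H\bigr).
\]
Thus the Hankel matrix of $H_Y$ is $\Gamma$ times a bounded operator, and is of trace class. Hence $H_Y$ has summable coefficients, and $F$ is bounded.

\emph{Step 2: $\Delta_n$ is bounded.} Let $X$ be a process with bounded covariance operator $\Sigma$, and suppose that $\chi X$ is finitely supported. The cost of $\chi X$ is
\begin{equation}\label{eq:ims}
\sum_{s,t}R(s-t)\Sigma_{st}\chi_s\chi_t=\sum_s\chi_s^2\sum_tR(s-t)\Sigma_{st}-\tr(\Sigma D_\chi).
\end{equation}
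Let $X^0=(A^\star-1)U^0+V$, where $U^0$ is white with unit variance and $V$ is an independent stationary process with spectrum $|F|^2-|A^\star|^2$. By Step 1, $X^0$ has a bounded covariance operator. For this process the inner sum in \eqref{eq:ims} equals $P$. The output $X^0+U^0$ has spectrum $|F|^2$, so its one-step prediction variance is $e^{2\CF}$.

Restricting $(X^0,U^0)$ to $[1,n]$ gives a scheme with $\log\det K\ge2n\CF$. By \eqref{eq:ims} and Lemma~\ref{lem:ims} its cost is $nP+O(1)$. Now \eqref{eq:extra} gives $\Delta_n=O(1)$.

\emph{Step 3: optimal schemes have uniformly bounded covariances.} For an optimal scheme and $y\in\mathbb R^n$, \eqref{eq:gap} and the Cauchy--Schwarz inequality give
\[
|Ly|=\Bigl\|F\sum_iy_iz^i\,\frac{\ell_i}{F}\Bigr\|\le\|F\|_\infty\bigl(1+\sqrt{2\Delta_n}\bigr)|y|.
\]
So the covariances of $X+U$, and hence of $X$, are bounded in operator norm uniformly in $n$.

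\emph{Step 4: lengthening a scheme.} Let $N\ge2n$. Let $(X^1,U^1)$ and $(X^2,U^2)$ be copies of one optimal scheme of length $n$, placed on $[1,n]$ and on $[N-n+1,N]$ and extended by zero. Take them independent of each other and of $(X^0,U^0)$. With $\phi_s=\frac\pi2\min\{\max\{s/n,0\},1\}$, put
\[
\chi^{(1)}_s=\cos\phi_s,\qquad \chi^{(2)}_s=\sin\phi_{s-N+n},\qquad
\chi^{(0)}=\bigl(1-(\chi^{(1)})^2-(\chi^{(2)})^2\bigr)^{1/2}.
\]
Each of these has total variation at most $2$ and increments at most $\pi/2n$. Also $\chi^{(0)}$ is supported in $[1,N]$, and $\sum_s(\chi_s^{(0)})^2=N-n$. The pair
\[
X=\sum_{j=0}^2\chi^{(j)}X^j,\qquad U=\sum_{j=0}^2\chi^{(j)}U^j
\]
is a scheme of length $N$.

By independence, its cost is the sum of three expressions \eqref{eq:ims}. The main term for $j=0$ is $(N-n)P$. Since $\cos^2+\sin^2=1$, the main terms for $j=1,2$ add up to the cost of the original scheme. By Step 3 and Lemma~\ref{lem:ims}, the total is at most $NP+b_n$, where $b_n\to0$ and $b_n$ does not depend on $N$.

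Let $v^j_s$ be the variance of the $j$th output at time $s$ given its own past. Conditioning on all three pasts shows that the prediction variance of $X_s+U_s$ is at least $\sum_j(\chi_s^{(j)})^2v_s^j$. By concavity of the logarithm,
\[
\log\det K\ge\sum_{s=1}^N\sum_{j}(\chi_s^{(j)})^2\log v^j_s=2n\CFn{n}+2(N-n)\CF .
\]
With \eqref{eq:extra} we conclude that $\Delta_N\le\Delta_n+b_n\CF/P$ for all $N\ge2n$. Hence $\limsup\Delta_N\le\liminf\Delta_n$. The last assertion of the theorem is Corollary~\ref{cor:lower}.
\end{proof}

We next show that neither Theorem~\ref{thm:szego} nor Corollary~\ref{cor:rates} can be much improved, even for a fixed channel. Let $\omega_f$ be the modulus of continuity of $f$. For $0<\alpha<1$, let $\Da$ be the Besov space $B^\alpha_{\infty,1}$, with norm
\[
\|f\|_{\Da}=\|f\|_\infty+\int_0^1\omega_f(t)\,t^{-1-\alpha}\,dt .
\]
It is a Banach algebra on which $\Pi$ is bounded. It embeds continuously in the H\"older class of order $\alpha$ and in $B^\alpha_{p,p}$ for all $p\ge1$.

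\begin{theorem}\label{thm:rough}
Let $0<\alpha<1$ and $\epsilon_n\to0$. There are a positive spectrum $S\in\Da$ and a power $P>0$ such that
\[
\CF-\CFn{n}\ge\epsilon_nn^{-\alpha}\qquad\text{for infinitely many } n.
\]
\end{theorem}

With $\alpha=1/p$ and $\epsilon_n=1/\log n$, we see that for every $p>1$ the sequence $\Delta_n$ can be unbounded although $\Gamma\in\mathfrak S_p$. With $\alpha=1/2$ we have $\log S\in B^{1/2}_{2,2}$, so $\sum\rho_i^2<\infty$ by \eqref{eq:sst}. Thus the rate $o(n^{-1/2})$ in Corollary~\ref{cor:rates} is best possible.

\begin{proof}
We first choose a rapidly oscillating $G$, and then construct a channel for which it is optimal. Implied constants depend only on $\alpha$.

For $j\ge1$ choose an integer $n_j\ge4^{j+3}$ with $\epsilon_{n_j}\le64^{-j}$. Put $N_j=4^jn_j$ and
\[
I_j=\{e^{i\theta}:4^{-j}\le|\theta|\le2\cdot4^{-j}\}.
\]
Let $\Theta$ be the Blaschke product with zeros $(1-1/N_j)\zeta$, where $j\ge1$ and $\zeta$ ranges over the $N_j$th roots of unity in $I_j$. The $j$th group has at most $n_j$ zeros. So the sum of $1-|a|$ over all zeros $a$ is at most $1/3$, and $2/3\le\Theta(0)<1$.

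The derivative of $\arg\Theta(e^{i\theta})$ is $\sum_a(1-|a|^2)/|e^{i\theta}-a|^2$. On $I_j$ the $j$th group contributes $\asymp N_j$. The other zeros are at distance $\gtrsim4^{-j}$ and contribute $\lesssim16^j\le N_j$. Hence
\begin{equation}\label{eq:phase}
\frac{d}{d\theta}\arg\Theta\asymp N_j\quad\text{on } I_j.
\end{equation}

Let $\varphi_j$ be an even function with values in $[0,1]$ that is supported in $I_j$, equals $1$ on the middle half of both arcs of $I_j$, and has Lipschitz constant $4^{j+1}$. For a small $\gamma>0$, depending only on $\alpha$, define
\[
w=\gamma\sum_{j\ge1}2^{-j}N_j^{-\alpha}\varphi_j .
\]
The functions $\varphi_j$ and $\varphi_j\Theta$ are bounded by $1$ and have Lipschitz constants $\lesssim N_j$, so their $\Da$ norms are $\lesssim N_j^\alpha$. Thus $w$ and $w\Theta$ have $\Da$ norms $\lesssim\gamma$.

Let $H_Y$ be the outer factor of $1/(1-w)$, and set
\[
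G=H_Y\Theta,\qquad H=G(0)+\Pi(wG).
\]
For small $\gamma$ we have $\|H_Y\|_{\Da}\le2$, $2/3\le G(0)\le2$, and $\|H-G(0)\|_{\Da}\le1/3$. So $H$ is outer, $S=|H|^2\in\Da$, and $S\ge1/9$. Also $\|F\|_{\Da}\lesssim1$ and $|F|\gtrsim1$. By construction \eqref{eq:kkt} holds with $\lambda=1$. Hence $G$ is optimal at the power $P=\|G-H\|^2\lesssim1$, and $P>0$ because the rate $-\log\Theta(0)$ is positive.

Take $n=n_j$ with $j$ large. Let $\delta f(\theta)=f(e^{i(\theta+t)})-f(e^{i\theta})$, where $t$ is a small fixed multiple of $1/N_j$. The set of $\theta$ for which $\varphi_j=1$ throughout $[\theta,\theta+t]$ has measure $\gtrsim4^{-j}$. On this set $|\delta\Theta|\gtrsim1$ by \eqref{eq:phase}. Since $|\delta F|\lesssim t^\alpha$, also $|\delta A^\star|\gtrsim1$ there.

For an optimal scheme of length $n$, the cost constraint gives $\sum_i\|a_i-1\|^2\le9nP$. So $\|a_i\|\lesssim1$ for at least half of the indices. For these, $\|\delta a_i\|\le nt\|a_i\|\lesssim4^{-j}$, which is negligible compared with $2^{-j}$. The triangle inequality now gives
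\[
\int_{\{\varphi_j=1\}}|a_i-A^\star|^2\gtrsim4^{-j}.
\]
By \eqref{eq:gap}, $\Delta_n/n\gtrsim2^{-j}N_j^{-\alpha}4^{-j}\ge32^{-j}n^{-\alpha}$. Since $\epsilon_n\le64^{-j}$, the claim holds at $n=n_j$ for all large $j$.
\end{proof}

\section{Finite-Order ARMA Noise Spectrum}\label{sec:arma}

A rational spectrum has a Hankel matrix of finite rank, so Theorem~\ref{thm:szego} applies unless the spectrum has zeros. The next theorem treats the remaining case.

\begin{theorem}\label{thm:log}
Suppose that $H$ is rational and has zeros $\zeta_1,\ldots,\zeta_J$ on the unit circle, with multiplicities $k_1,\ldots,k_J$, where $J\ge1$. Then for every $P>0$,
\[
\CFn{n}=\CF-(\kappa+o(1))\frac{\log n}{n},\qquad
\kappa=\frac1{2\lambda}\sum_{j=1}^Jk_j^2S_Y(\zeta_j)\ge\frac12\sum_{j=1}^Jk_j^2 .
\]
\end{theorem}

The proof uses the following lemma, which is proved in the Appendix. Let $\mathcal R$ denote the rational functions without poles in the closed disc.

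\begin{lemma}\label{lem:approx}
Let $f,h\in\mathcal R$ with $h\not\equiv0$. Put $\beta=\sum k^2|f(\zeta)|^2$, where the sum is over the zeros $\zeta$ of $h$ on the unit circle and $k$ is the multiplicity of $\zeta$. As $m\to\infty$,
\[
\min_{\deg p\le m}\|hp-f\|^2\ge\frac{\beta+o(1)}m .
\]
If $h$ has no zeros in the open disc, there are polynomials $p_m$ of degree at most $m$ with $h(0)p_m(0)=f(0)$ and $\|hp_m-f\|^2\le(\beta+o(1))/m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The optimizer is rational; compare \cite{Kim,FS,SH}. To check this when $S$ has zeros, write $H=p/q$ with polynomials of degree at most $d$, where $q$ has no zeros in the closed disc. By \eqref{eq:HY}, $r=qH_Y$ has no Fourier coefficients above $d$, so it is a polynomial. It has no zeros in the closed disc, since $1/H_Y$ is bounded. Next,
\[
(|r|^2-\lambda|q|^2)\Theta=\ol r\,q\,wG .
\]
The left side has no coefficients below $-d$, and by \eqref{eq:kkt} the right side has none above $d$. Since $H$ is not constant, \eqref{eq:kkt} also shows that $w\not\equiv0$. Thus $\Theta$ is rational, and $\Theta\in\mathcal R$ because it is bounded. By the Fej\'er--Riesz theorem, $w=|v|^2$ for some $v\in\mathcal R$.

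\emph{Lower bound.} The $i$th term of \eqref{eq:gap} is
\[
\|(H/H_Y)\ell_i-1\|^2+\lambda^{-1}\|vHa_i-vG\|^2 .
\]
Note that $|vG|^2=S_Y-\lambda$, and that $vH$ vanishes at $\zeta_j$ to order at least $k_j$. By Lemma~\ref{lem:approx} with $m=n-i$, the term is at least
\[
\frac1m\Bigl(\sum_jk_j^2\Bigl(1+\frac{S_Y(\zeta_j)-\lambda}\lambda\Bigr)+o(1)\Bigr)=\frac{2\kappa+o(1)}m .
\]
Summing over $m$ gives $\Delta_n\ge(\kappa+o(1))\log n$.

\emph{Upper bound.} Take $p_m$ from Lemma~\ref{lem:approx} with $(f,h)=(H_Y,H)$, and let $L$ be the lower triangular matrix with $\ell_i=p_{n-i}$. Its diagonal entries equal $e^{\CF}$. The matrix $T_n(\Theta)$ is a lower triangular contraction with diagonal entries $e^{-\CF}$. So
\[
K=LL',\qquad A=L\,T_n(\Theta)
\]
is a scheme with $\log\det K=2n\CF$.

With $\Theta_i=\sum_{k<i}\hat\Theta(k)z^k$, we have $\tr(T_n(S)A)=\sum_i\int\ol H\,H\ell_i\Theta_i$. The function $H\ell_i(\Theta-\Theta_i)$ has bounded $L^1$ norm and no coefficients below $i$. Since $\hat H(k)$ decays exponentially, replacing every $\Theta_i$ by $\Theta$ changes the sum by $O(1)$. Hence
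\[
\cost(K,A)=\sum_i\int\bigl(|H\ell_i|^2-2H\ell_i\Theta\ol H+S\bigr)+O(1).
\]
With $H_Y$ in place of $H\ell_i$, the integral equals $P$. The difference $H\ell_i-H_Y$ vanishes at the origin, so by \eqref{eq:HY} it is orthogonal to $H_Y-\ol\Theta H$. Therefore
\[
\cost(K,A)=nP+\sum_i\|H\ell_i-H_Y\|^2+O(1)\le nP+b_n,\qquad b_n=(2\lambda\kappa+o(1))\log n .
\]
Thus $\CFn{n}(P+b_n/n)\ge\CF(P)$. By concavity, for $0<\epsilon<P$,
\[
\Delta_n\le b_n\,\frac{\CFn{n}(P)-\CFn{n}(P-\epsilon)}\epsilon .
\]
The quotient tends to $\CF'(P)=1/(2\lambda)$ as $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

As an example, take $H=1-z$. Here $\CF=-\log x$, where $x\in(0,1)$ solves $Px^2=(1-x^2)(1-x)^2$ \cite{KimMA}. Differentiating gives $\lambda=(1-x)^2(1+x+x^2)/x^2$, and \eqref{eq:HY} gives $H_Y=1/x-xz$. Hence
\[
\kappa=\frac{(1+x)^2}{2(1+x+x^2)},
\]
which decreases from $2/3$ to $1/2$ as $P$ increases. By \eqref{eq:nofb}, the loss without feedback is at most $\frac12\log(n+1)$.

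\section{Concluding Remarks}

Without feedback, the price of a finite block is at most quadratic in small correlations $\rho_i$. With feedback it is at most linear, and it can be linear. This difference accounts for the rate $o(n^{-1/2})$ under the classical Szeg\H{o} hypothesis and for the trace class hypothesis in Theorem~\ref{thm:szego}. Two questions remain open.

\begin{enumerate}
\item We have no closed form for the limit in Theorem~\ref{thm:szego}, only the bounds in Theorem~\ref{thm:main} and Corollary~\ref{cor:lower}. Is there one for first-order ARMA noise?
\item The trace class condition is optimal among Schatten classes, but we do not claim that it is necessary for an individual spectrum. Does $\Delta_n$ have a limit in $[0,\infty]$ for every spectrum, as the sequence in \eqref{eq:sst} does, and exactly when is it bounded?
\end{enumerate}

\appendix[Proof of Lemma~\ref{lem:approx}]

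Let $\zeta_j$ be the zeros of $h$ on the circle, let $k_j$ be their multiplicities, and put $D=z\,d/dz$. We first minimize $\|g\|^2$ over polynomials $g=\sum_{t\le M}g_tz^t$ subject to
\[
D^sg(\zeta_j)=b_{js}\qquad(0\le s<k_j).
\]
These constraints read $\sum_t(t/M)^s\zeta_j^tg_t=M^{-s}b_{js}$. Their Gram matrix, divided by $M$, converges to the direct sum of the Hilbert matrices $(1/(s+s'+1))_{0\le s,s'<k_j}$. The upper left entry of the inverse of the $k\times k$ Hilbert matrix is $k^2$. So, uniformly for bounded data,
\begin{equation}\label{eq:jets}
\min\|g\|^2=\frac1M\Bigl(\sum_jk_j^2|b_{j0}|^2+o(1)\Bigr).
\end{equation}
The same computation applies if we also require $g(0)=0$. For conjugate-symmetric data the minimizer has real coefficients.

For the lower bound, let $p$ be optimal and put $g=f-hp$. Then $\|g\|\le\|f\|$, and $D^sg(\zeta_j)=D^sf(\zeta_j)$ for $s<k_j$. The function $g$ is a polynomial of degree at most $m+O(1)$ and norm $O(1)$, divided by a fixed polynomial with no zeros in the closed disc. Hence $\hat g(t)=O(e^{-c(t-m)})$ for $t>m$ and some $c>0$. Truncating $g$ at degree $M=m+\lceil\sqrt m\,\rceil$ changes the data by $o(1)$ and does not increase the norm. Now \eqref{eq:jets} gives the first claim.

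For the second claim, let $g$ be the minimizer in \eqref{eq:jets} with $M=m-\lceil\sqrt m\,\rceil$, $g(0)=0$, and $b_{js}=D^sf(\zeta_j)$. Exact division of a polynomial by $z-\zeta_j$ multiplies its norm by at most its degree. So $(f-g)/h$ is a polynomial of degree at most $M+O(1)$ and norm at most $M^{O(1)}$, divided by a fixed polynomial with no zeros in the closed disc. Its Taylor polynomial $p_m$ of degree $m$ therefore differs from it by $o(1/m)$ in norm. Thus $h(0)p_m(0)=f(0)$ and $\|f-hp_m\|\le\|g\|+o(1/m)$, as required. For the finitely many small $m$, take $p_m=f(0)/h(0)$. \hfill$\square$

\end{document}
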